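\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{EGH}{EGH Conjecture}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[The EGH conjecture for Gorenstein ideals of height three]{An elementary proof of the Eisenbud-Green-Harris conjecture for Gorenstein ideals of height three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over every field, of Chong's theorem that the Eisenbud-Green-Harris conjecture holds for Gorenstein ideals in three variables. The proof exchanges one member of the regular sequence for a form of lower degree, and it needs no structure theorem for Gorenstein ideals. The lemma behind this exchange also gives Chong's theorem on sequentially bounded licci ideals, in all heights at once.
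\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
The Eisenbud-Green-Harris (EGH) conjecture~\cite{EGH} predicts that the Hilbert functions of ideals containing a regular sequence depend only on the degrees of that sequence. For a sequence of powers of variables, these Hilbert functions are described by the Clements-Lindstr\"{o}m theorem~\cite{CL}. Let $S := k[x_1, \dots, x_n]$ be a polynomial ring over a field $k$.

\begin{EGH}
If a homogeneous ideal $I \subsetneq S$ contains a regular sequence of forms of degrees $e_1, \dots, e_n$, then some homogeneous ideal containing $x_1^{e_1}, \dots, x_n^{e_n}$ has the Hilbert function of $I$.
\end{EGH}

Richert~\cite{Richert} treated two variables, Caviglia and Maclagan~\cite{CM} treated rapidly increasing degrees, and Abedelfatah~\cite{Abedelfatah} treated sequences of products of linear forms; further cases are collected in the survey~\cite{CDS}. A recent preprint of OpenAI~\cite{OpenAI} proves the whole conjecture in characteristic zero, by a construction involving division algebras, Picard varieties and topological $K$-theory. We know of no proof in positive characteristic. Without any restriction on the characteristic, Chong~\cite{Chong} proved the conjecture for sequentially bounded licci ideals that admit a minimal first link, and from this he obtained the following theorem.

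\begin{thm}[{\cite[Theorem 1]{Chong}}]\label{thm:Gorenstein}
Let $I \subsetneq k[x_1,x_2,x_3]$ be a homogeneous Gorenstein ideal containing a regular sequence of forms of positive degrees $e_1, e_2, e_3$. Then there is a monomial ideal that contains $x_1^{e_1}, x_2^{e_2}, x_3^{e_3}$ and has the same Hilbert function as $I$.
\end{thm}

Chong's statement assumes that $k$ is infinite and that the degrees are at least two and as small as possible; we do not need these assumptions. His proof, like the account in~\cite{CDS}, rests on the theorem of Migliore and Nagel~\cite[Theorem 6.3]{MN} that Gorenstein ideals of height three are minimally licci. That theorem refines a result of Watanabe~\cite{Watanabe}, and it is proved by means of the Buchsbaum-Eisenbud structure theorem~\cite{BE}.

In this paper, we prove Theorem~\ref{thm:Gorenstein} without any of these results. Choose a regular sequence $f_1, f_2, f_3$ in $I$ of least degrees, and write $I = \langle f_1,f_2,f_3\rangle : g$. Two short arguments show that $\deg g < \deg f_2$ and that $g$ is coprime to $f_1$. We can therefore interchange $f_2$ and $g$, and use induction on the degrees. This interchange is Watanabe's double link, which is also used in~\cite{MN}. The new point is that these two elementary facts are all that one has to know about it, so that Pfaffians, free resolutions and numbers of generators play no role.

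The induction step (Lemma~\ref{lemma:exchange}) also proves Chong's result on sequentially bounded licci ideals (Theorem~\ref{thm:Licci}). In the Artinian case, this is a condensed form of his argument, with the links taken two at a time. In smaller heights, it replaces the separate argument of \cite[Section 4]{Chong}, which uses hyperplane sections and the Clements-Lindstr\"{o}m theorem.

\section{Liaison Theory}\label{sec:Liaison}
All ideals are homogeneous, and the unit ideal is allowed. Extending the field preserves Hilbert functions, regular sequences, colon ideals and the Gorenstein property, while the Hilbert function of a monomial ideal does not depend on the field. Hence we assume from now on that $k$ is algebraically closed.

For a graded module $M$, let $H(M,t) := \dim_k M_t$. Given tuples $\ba, \bb$ of $r \leq n$ positive integers, not necessarily in increasing order, write $\bb \leq \ba$ if $b_i \leq a_i$ for all $i$, and set
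\[
|\ba| := a_1 + \dots + a_r, \qquad P_{\ba} := \langle x_1^{a_1}, \dots, x_r^{a_r}\rangle.
\]
A {\it CI ideal of degrees $\ba$} is an ideal generated by a regular sequence of forms of degrees $a_1, \dots, a_r$. It has the same Hilbert function as $P_{\ba}$. Its {\it type} is the non-decreasing rearrangement of $\ba$.

\begin{defn}
An {\it $\ba$-model} of an ideal $I$ is a monomial ideal that contains $P_{\ba}$ and has the same Hilbert function as $I$.
\end{defn}

A CI ideal of degrees $\ba$ has the $\ba$-model $P_{\ba}$, and $S$ is an $\ba$-model of itself for every $\ba$. If $\bb \leq \ba$, then every $\bb$-model is an $\ba$-model. The existence of an $\ba$-model does not depend on the order of the entries of $\ba$, since we can permute the variables.

Let $I$ be a proper ideal of height $r$. For $1 \leq i \leq r$, let $e_i$ be the least $t$ such that $\langle I_t\rangle$ has height at least $i$. We call $\be = (e_1, \dots, e_r)$ the {\it least type} of $I$. The radical of $\langle I_t\rangle$ contains every form of $I$ of degree at most $t$, so every CI ideal of height $r$ inside $I$ has type $\geq \be$. The type $\be$ itself occurs: once $f_1, \dots, f_{i-1}$ are chosen, no minimal prime of $\langle f_1, \dots, f_{i-1}\rangle$ contains $I_{e_i}$, so some $f_i \in I_{e_i}$ lies outside all of these primes. In the language of~\cite{Chong}, $I$ minimally contains an $\be$-regular sequence. By Krull's height theorem, the least type of a CI ideal is its type.

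We use two standard facts. The first is duality (see \cite[Chapter 3]{BH}). Suppose $S/I$ is Artinian and Gorenstein, i.e.\ its socle is one-dimensional, and let $\tau$ be the degree of the socle. If $\varphi$ is a non-zero linear functional on $S_\tau$ that vanishes on $I_\tau$, then
\begin{equation}\label{eqn:duality}
(S/I)_t \times (S/I)_{\tau-t} \to k, \qquad (u,v) \mapsto \varphi(uv)
\end{equation}
is a perfect pairing for every $t \in \mathbb{Z}$. An Artinian CI ideal of degrees $\ba$ is Gorenstein, with $\tau = |\ba| - n$.

The second is Rees's isomorphism \cite[Lemma 1.2.4]{BH}. If an ideal $Q$ contains a CI ideal $J = \langle f_1, \dots, f_r\rangle$ of degrees $\ba$, then
\begin{equation}\label{eqn:Rees}
(J:Q)/J \cong \Hom_S(S/Q, S/J) \cong \Ext^r_S(S/Q,S)(-|\ba|).
\end{equation}
The second isomorphism is the composite of the connecting maps for the sequences $0 \to R_{i-1}(-a_i) \to R_{i-1} \to R_i \to 0$, where $R_i = S/\langle f_1, \dots, f_i\rangle$, and this accounts for the shift.

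\begin{lemma}\label{lemma:exchange}
Let $J$ and $K$ be CI ideals of height $r$ and of degrees $\ba$ and $\bb$ respectively, where $\bb \leq \ba$. Let $Q$ be an ideal containing both. If $K:Q$ has a $\bb$-model, then $J:Q$ has an $\ba$-model.
\end{lemma}

\begin{proof}
Let $N$ be a $\bb$-model of $K:Q$, and define
\[
m := x_1^{a_1-b_1} \cdots x_r^{a_r-b_r}, \qquad M := P_{\ba} + mN, \qquad \delta := |\ba| - |\bb|.
\]
Since $P_{\ba} : m = P_{\bb}$, multiplication by $m$ maps $N/P_{\bb}$ isomorphically onto $M/P_{\ba}$, raising degrees by $\delta$. Thus
\[
H(M/P_{\ba}, t) = H(N/P_{\bb}, t-\delta) = H((K:Q)/K, t-\delta) = H((J:Q)/J, t),
\]
where the last equality is \eqref{eqn:Rees} applied to both $J$ and $K$. Adding $H(P_{\ba},t) = H(J,t)$ shows that $M$ is an $\ba$-model of $J:Q$.
\end{proof}

The ideal $P_{\ba} + mN$ is a familiar one. It is the monomial double link used by Huneke and Ulrich~\cite{HU}, and for $r = n$ it is the result of two consecutive steps of the construction in \cite[Section 3]{Chong}.

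\section{Sequentially Bounded Licci Ideals}\label{sec:Licci}
For proper ideals $I, I'$ of height $r$, the notation $I \overset{J}{\sim} I'$ means that $J \subseteq I \cap I'$ is a CI ideal of height $r$ with $J:I = I'$ and $J:I' = I$.

\begin{defn}[\cite{Chong}]
An ideal $I$ is {\it sequentially bounded licci} if there is a chain
\begin{equation}\label{eqn:chain}
I = I_0 \overset{J_1}{\sim} I_1 \overset{J_2}{\sim} \cdots \overset{J_s}{\sim} I_s \qquad (s \geq 1)
\end{equation}
in which $I_s$ is a CI ideal and the types $\ba^{(i)}$ of the $J_i$ satisfy $\ba^{(1)} \geq \dots \geq \ba^{(s)}$. It {\it admits a minimal first link} if the chain can be chosen so that $\ba^{(1)}$ is the least type of $I$.
\end{defn}

\begin{thm}[{\cite[Theorem 3 and Proposition 10]{Chong}}]\label{thm:Licci}
Let $I \subsetneq S$ be a sequentially bounded licci ideal of any height $r \leq n$, with a chain \eqref{eqn:chain} as above. Then $I$ has an $\ba^{(1)}$-model. In particular, if $I$ admits a minimal first link and has least type $(e_1, \dots, e_r)$, then some monomial ideal containing $x_1^{e_1}, \dots, x_r^{e_r}$ has the Hilbert function of $I$.
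\end{thm}

\begin{proof}
Put $J_{s+1} := I_s$ and $I_{s+1} := S$. The type $\ba^{(s+1)}$ of $J_{s+1}$ is at most $\ba^{(s)}$, because $J_s \subseteq I_s$. For $1 \leq i \leq s$, the ideal $I_i$ contains $J_i$ and $J_{i+1}$, and
\[
J_i : I_i = I_{i-1}, \qquad J_{i+1} : I_i = I_{i+1}.
\]
We show by descending induction on $i$ that $I_{i-1}$ has an $\ba^{(i)}$-model. For $i = s+1$, this holds because $I_s$ is a CI ideal. For $i \leq s$, the ideal $I_{i+1}$ either equals $S$ or has an $\ba^{(i+2)}$-model, so in both cases it has an $\ba^{(i+1)}$-model. Now apply Lemma~\ref{lemma:exchange} with $J = J_i$, $K = J_{i+1}$ and $Q = I_i$.
\end{proof}

\section{Gorenstein Ideals in Three Variables}\label{sec:Gorenstein}
In this section $n = 3$. The argument does not use Section~\ref{sec:Licci}.

\begin{proof}[Proof of Theorem~\ref{thm:Gorenstein}]
We show that $I$ has an $(e_1,e_2,e_3)$-model by induction on $e_1+e_2+e_3$. After sorting and lowering the degrees, we may assume that $(e_1,e_2,e_3)$ is the least type $(a,b,c)$ of $I$. Then $a \leq b \leq c$, the ideal $I$ contains no non-zero form of degree less than $a$, and $\langle I_{c-1}\rangle$ has height at most two. Choose a CI ideal $J = \langle f_1,f_2,f_3\rangle \subseteq I$ of degrees $(a,b,c)$. Let $\tau$ be the socle degree of $S/I$, and let $\varphi$ and $\psi$ be the functionals in \eqref{eqn:duality} for $S/I$ and $S/J$ respectively.

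Since $\varphi$ vanishes on $J_\tau$, duality in $S/J$ gives a non-zero form $g$ of degree
\[
d := a+b+c-3-\tau
\]
such that $\varphi(u) = \psi(gu)$ for all $u \in S_\tau$. For any form $u$ of degree $t$, we have
\[
u \in I \iff \varphi(uS_{\tau-t}) = 0 \iff \psi(guS_{\tau-t}) = 0 \iff gu \in J.
\]
Hence $I = J:g$. If $d = 0$, then $I = J$ and we are done, so assume $d \geq 1$.

\medskip
\noindent{\bf Claim 1.} $d < b$.

The forms in $I_{c-1}$ have a common zero $p \in k^3 \setminus \{0\}$. Evaluation at $p$ is a non-zero functional on $(S/I)_{c-1}$, so there is a non-zero form $h$ of degree $\tau-c+1$ with $\varphi(hu) = u(p)$ for all $u \in S_{c-1}$. Let $\ell$ be a non-zero linear form vanishing at $p$. Then $\varphi(h\ell v) = \ell(p)v(p) = 0$ for all $v \in S_{c-2}$, so $h\ell \in I$. Therefore
\[
a \leq \deg(h\ell) = \tau-c+2 = a+b-d-1,
\]
which proves the claim.

\medskip
\noindent{\bf Claim 2.} $f_1$ and $g$ are coprime.

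If $w$ were a common factor of positive degree, then $(f_1/w)g = f_1(g/w)$ would lie in $J$. So $f_1/w$ would be a non-zero form in $J:g = I$ of degree less than $a$, which is impossible.

\medskip
By Claim 2, the forms $f_1$ and $g$ have finitely many common zeros in the projective plane, and at none of these points do $f_2$ and $f_3$ both vanish. Pick a linear form $y$ that vanishes at none of them. Then $f_3 + \lambda y^{c-b}f_2$ vanishes at none of them for all but finitely many $\lambda \in k$. Replacing $f_3$ by such a form does not change $J$, and it makes
\[
K := \langle f_1, g, f_3\rangle
\]
a CI ideal of degrees $(a,d,c)$.

Let $L := K:f_2$. Multiplication by $f_2$ embeds $S/L$ in $S/K$, whose socle is one-dimensional. So either $L = S$, or $L$ is a Gorenstein ideal containing $K$. By Claim 1 and the induction hypothesis, $L$ has an $(a,d,c)$-model. Finally, the ideal $Q := \langle f_1,f_2,f_3,g\rangle$ satisfies $J:Q = I$ and $K:Q = L$, so $I$ has an $(a,b,c)$-model by Lemma~\ref{lemma:exchange}.
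\end{proof}

\begin{remark}
Even \eqref{eqn:Rees} can be avoided in this proof. Both $f_2$ and $g$ are non-zero-divisors on $R := S/\langle f_1,f_3\rangle$, so multiplication by $g$ and by $f_2$ respectively gives isomorphisms
\[
(I/J)(-d) \cong (f_2R \cap gR)/f_2gR \cong (L/K)(-b).
\]
This is the only consequence of \eqref{eqn:Rees} that Lemma~\ref{lemma:exchange} needs here.
\end{remark}

\begin{remark}
The inequality $c \leq \tau+2-a$ in Claim 1 is not new. It is a special case of the well-known bound on the degrees of the generators of $I$ that follows from the self-duality of the minimal free resolution. Evaluating at a point lets us obtain it without the resolution.
\end{remark}

\section{Variations of the EGH Conjecture}
The conjecture is also stated for regular sequences of length less than $n$; see~\cite{CM}. Theorem~\ref{thm:Licci} already covers this version for sequentially bounded licci ideals. For Gorenstein ideals, it follows from the usual Artinian reduction.

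\begin{cor}[{\cite[Corollary 11]{Chong}}]
Let $n \geq 3$, and let $I \subsetneq S$ be a Gorenstein ideal of height three containing a regular sequence of forms of degrees $e_1,e_2,e_3$. Then $I$ has an $(e_1,e_2,e_3)$-model.
\end{cor}

\begin{proof}
Let $J \subseteq I$ be generated by the regular sequence. After a linear change of coordinates, $x_4, \dots, x_n$ is a system of parameters for $S/J$, and hence also for $S/I$. Both rings are Cohen-Macaulay, so this sequence is regular on both. Thus the image of $I$ in $k[x_1,x_2,x_3]$ is a Gorenstein ideal containing a CI ideal of degrees $(e_1,e_2,e_3)$, and it has an $(e_1,e_2,e_3)$-model $M$ by Theorem~\ref{thm:Gorenstein}. The Hilbert series of $S/I$ and of $S/MS$ both equal the Hilbert series of $k[x_1,x_2,x_3]/M$ divided by $(1-z)^{n-3}$. Therefore $MS$ is the required model.
\end{proof}

\end{document}
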